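\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ep}{\varepsilon}

\title{Coexistence criteria for particle systems\\ with long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For particle systems with fast stirring, a convex Lyapunov function for the mean-field equation implies that all types coexist. In 2009 Durrett asked for a general result of this kind for systems with long-range interactions, where no maximum principle is available. We give two, for any finite number of states and for symmetric kernels of possibly infinite range. One uses a Lyapunov function for a pair of sites, and the other uses the invasion rates of the mean-field equation. We deduce that the fast-stirring criterion carries over unchanged to non-degenerate three-state systems with pairwise interactions, and we show by an example that it fails for general long-range systems. The proofs adapt a dichotomy that Maillard and Penington used for branching random walk with non-local competition.
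\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} 60K35; 45K05; 92D25.

\section{Introduction}

\subsection{Definition of the model}

Each site of $\Z^d$ is in one of $n$ states. Let $\Delta$ be the simplex of probability vectors on the states, with interior $\Delta^\circ$ and vertices $\delta_i$. Let $K_1,\dots,K_m$ be probability densities on $\R^d$. For each integer $R\ge1$, called the \emph{range}, let $p_{1,R},\dots,p_{m,R}$ be probability distributions on $\Z^d$. We assume that for every $a$,
\begin{equation}\label{eq:kernel}
\begin{aligned}
&\text{(i)}\quad K_a(x)=K_a(-x),\\
&\text{(ii)}\quad K_a\text{ is bounded away from $0$ on some ball }B(0,r_0),\\
&\text{(iii)}\quad R^d\,p_{a,R}(\lfloor R\,\cdot\rfloor)\to K_a\text{ in }L^1(\R^d)\text{ as }R\to\infty.
\end{aligned}
\end{equation}
The standard example is the uniform distribution on a box of radius $R$, but no decay of $K_a$ is required.

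In a configuration $\eta$, the site $x$ sees the frequencies
\[
f(x)=(f^1(x),\dots,f^m(x))\in\Delta^m,\qquad f^a(x)=\sum_y p_{a,R}(y)\,\delta_{\eta(x+y)}.
\]
It jumps from state $j$ to state $i\ne j$ at rate $c_{ji}(f(x))$, where the functions $c_{ji}:\Delta^m\to[0,\infty)$ are $C^1$ and do not depend on $R$. This defines a Feller process $(\eta_t)_{t\ge0}$ \cite[Theorem I.3.9]{Lig}. We say that \emph{coexistence holds} if there is a translation invariant stationary distribution under which, almost surely, every state occupies a positive density of sites.

The system is \emph{pairwise} if $m=1$ and
\[
c_{ji}(f)=\sum_l\lambda_{ji}^l f_l,\qquad \lambda_{ji}^l\ge0.
\]
Since $\sum_lf_l=1$, this allows spontaneous transitions. Contact processes with several types, epidemics and predator--prey models are usually of this form.

For $u\in\Delta$ and $f\in\Delta^m$, put
\[
F_i(u,f)=\sum_{j\neq i}\big(u_jc_{ji}(f)-u_ic_{ij}(f)\big),\qquad \bar F(u)=F(u,(u,\dots,u)).
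\]
The \emph{mean-field equation} is $u'=\bar F(u)$, and an \emph{equilibrium} is a zero of $\bar F$. As $R\to\infty$, the system is described by the \emph{limiting equation}
\begin{equation}\label{eq:ide}
\partial_tu=F(u,Ku),\qquad Ku=(K_1*u,\dots,K_m*u).
\end{equation}
Let $X$ be the set of measurable \emph{profiles} $u:\R^d\to\Delta$, with the weak* topology. We write $\Phi_t$ for the semiflow of \eqref{eq:ide} on $X$, and $\sigma_yu=u(\cdot+y)$.

For a non-empty proper subset $I$ of the states, let $\Delta_I$ be the set of vectors in $\Delta$ supported on $I$. We call $I$ a \emph{closed face} if $c_{ji}$ vanishes on $\Delta_I^m$ whenever $j\in I$ and $i\notin I$. A closed face is thus a subcommunity that cannot recreate the missing states. Let $X_I$ be the set of profiles with values in $\Delta_I$, and let $\partial X$ be the union of the $X_I$ over all closed faces.

We call the system \emph{irreducible} if, for $u\notin\partial X$ and $t>0$, all components of $\Phi_tu$ are positive almost everywhere. In examples this is checked by looking at which rates are non-zero.

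\subsection{Main results}

Call $\phi:\Delta^\circ\to[0,\infty)$ a \emph{repelling function} if it is $C^1$ and convex, tends to infinity at $\partial\Delta$, and satisfies, for some $c,C>0$,
\[
\phi(u)\le C\Big(1+\sum_i|\log u_i|\Big),\qquad \nabla\phi\cdot\bar F\le-c\ \text{ near }\partial\Delta .
\]
Durrett showed that a function of this kind implies coexistence when neighbouring sites are stirred quickly; see \cite{Dur02} and \cite[Theorem 5]{Dur09}. Problem 2 of \cite{Dur09} reads: ``Formulate and prove a similar general result for systems with long-range interactions.'' Our first two theorems answer this problem.

To motivate the first, consider a pairwise system and two sites that see only each other, so that $u'=F(u,v)$ and $v'=F(v,u)$. The derivative of $\phi(u)+\phi(v)$ is
\begin{equation}\label{eq:D}
D\phi(u,v)=\nabla\phi(u)\cdot F(u,v)+\nabla\phi(v)\cdot F(v,u).
\end{equation}
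If the two sites were coupled by stirring instead, the coupling would contribute a multiple of $-(\nabla\phi(u)-\nabla\phi(v))\cdot(u-v)$, and convexity is exactly what makes this non-positive. A sign condition on $D\phi$ is therefore a natural substitute for convexity.

\begin{theorem}[Lyapunov criterion]\label{th:lyap}
Suppose that the system is irreducible, and that the Markov chain with rates $c_{ji}(f)$ is irreducible for every $f\in(\Delta^\circ)^m$. Let $\phi:\Delta^\circ\to[0,\infty)$ be $C^1$ and tend to infinity at $\partial\Delta$. Suppose that for every closed face $I$ there are $c>0$, $\chi\in C^1(\Delta)$ and continuous functions $G_1,\dots,G_m$ on $\Delta^\circ\times\Delta$, bounded above and convex in the second variable, such that
\begin{align}
\nabla(\phi+\chi)(u)\cdot F(u,f)&\le\sum_aG_a(u,f^a)&&\text{for all }u\in\Delta^\circ,\ f\in\Delta^m,\label{eq:G1}\\
G_a(u,v)+G_a(v,u)&\le-c&&\text{for all $a$ and }u,v\in\Delta^\circ\text{ with }\textstyle\sum_{i\notin I}(u_i+v_i)\le c.\label{eq:G2}
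\end{align}
Then coexistence holds for all sufficiently large $R$.
\end{theorem}

For a pairwise system the left side of \eqref{eq:G1} is affine in $f$. It is bounded above if, for instance, $\phi=-\sum_i\rho_i\log u_i$. We can then take it as $G_1$, and the hypothesis becomes
\[
D(\phi+\chi)\le-c\quad\text{when both sites are near the face }I.
\]

The second criterion is in terms of invasion rates. Let $e$ be an equilibrium and $S$ a non-empty set of states. Think of $S$ as the life stages of one species. If $S\cap\supp e=\emptyset$, let $J_S(e)=(J_{il})_{i,l\in S}$, where $J_{il}$ is the derivative of $\bar F_i$ at $e$ in the direction $\delta_l-e$, and set
\[
r_S(e)=\sup\{r:\ \ell J_S(e)\ge r\ell\text{ for some row vector }\ell\in(0,\infty)^S\}.
\]
If $S=\{i\}$ this is the growth rate of $i$ when rare. If $J_S(e)$ is irreducible it is the Perron root. If $S$ meets $\supp e$, set $r_S(e)=0$.

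We call a closed face $I$ \emph{calm} if every probability measure on $X_I$ that is invariant under all $\Phi_t$ and all $\sigma_y$ is concentrated on constant profiles equal to an equilibrium. Travelling fronts are compatible with this, but periodic patterns are not.

\begin{theorem}[Invasion criterion]\label{th:inv}
Suppose that the system is irreducible and that every closed face is calm. Suppose that there are weights $\rho_S\ge0$, positive for all singletons $S$, such that
\begin{equation}\label{eq:weights}
\sum_S\rho_S\,r_S(e)>0\qquad\text{for every equilibrium $e$ lying in a closed face.}
\end{equation}
Then coexistence holds for all sufficiently large $R$.
\end{theorem}

Calmness has a finite-dimensional test as well. We call a closed face with two states \emph{inert} if both rates between these states vanish on it.

\begin{prop}\label{prop:calm}
Let $I$ be a closed face on which the system is pairwise. Then $I$ is calm in each of the following cases.
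\begin{enumerate}
\item There is $\chi\in C^1(\Delta_I)$ with $D\chi\le0$, such that $D\chi(u,v)=D\chi(u,u)=D\chi(v,v)=0$ only if $u=v$ and $u$ is an equilibrium.
\item $I$ has one state, or $I$ has two states and is not inert.
\end{enumerate}
\end{prop}

For three states, the mean-field equation alone now suffices. We refer to a set of two states as an edge.

\begin{theorem}[Three states]\label{th:three}
Consider a pairwise system with three states and no inert closed edge. Suppose that
\begin{enumerate}
\item at every equilibrium $e\in\partial\Delta$, the matrix $J_S(e)$ with $S=(\supp e)^c$ has a positive eigenvalue;
\item not all three edges are closed.
\end{enumerate}
Then coexistence holds for all sufficiently large $R$. Both conditions hold if the mean-field equation has a repelling function.
\end{theorem}

In general, some hypothesis beyond the mean-field equation is needed.

\begin{theorem}[A repelling function is not enough]\label{th:counter}
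For every $d\ge1$ there is a three-state system, with smooth rates depending on the frequencies in two concentric boxes, that has the following properties. The mean-field equation has a repelling function and an equilibrium that attracts all of $\Delta^\circ$. Nevertheless, for every $R\ge1$, one of the states is almost surely absent under every stationary distribution.
\end{theorem}

Finally, we give an application with arbitrarily many species. In the competitive hierarchy \cite{Til}, the states are $0$ (vacant) and $1,\dots,k$. A site in state $j<i$ jumps to $i$ at rate $\beta_if^i_i$, so each species has its own kernel. A site in state $i\ge1$ jumps to $0$ at rate $d_i$. All $\beta_i$ and $d_i$ are positive.

\begin{corollary}\label{cor:hier}
Define $e_k,\dots,e_1$ by $e_i=1-d_i/\beta_i-\sum_{l>i}(1+\beta_l/\beta_i)e_l$. If all these numbers are positive, that is, if the mean-field equation has an interior equilibrium, then coexistence holds in the competitive hierarchy for all sufficiently large $R$.
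\end{corollary}

\subsection{Discussion and comparison with the literature}

\paragraph{Fast stirring.}
Durrett and Levin \cite{DL94} proposed that an attracting interior equilibrium of the mean-field equation should mean coexistence in the spatial model. With fast stirring the limit is a reaction--diffusion system in which all components diffuse at the same rate \cite{DN94}. A convex function of the solution then obeys a maximum principle. This is the basis of \cite{Dur02}, and of the extension to evolutionary games with weak selection in \cite{Dur14}. Equation \eqref{eq:ide} has no such principle. Theorem \ref{th:counter} shows that the conclusion itself can fail.

\paragraph{Long-range interactions.}
The limiting equation for the contact process goes back to Swindle \cite{Swi}. Coexistence has been proved for a number of particular models \cite{DSw,Dur92,DSc,DN97,DLa}, in each case by an argument adapted to the model. We know of no earlier general criterion.

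The closest results are those of Durrett and Swindle \cite{DSw} and of Durrett and Lanchier \cite{DLa}. The first treats the case $k=2$ of Corollary \ref{cor:hier}. The second treats a pairwise host--pathogen model with three states. Its hypotheses, as stated in \cite[Theorem 6]{Dur09}, say that each of the three boundary equilibria can be invaded, so that theorem is a case of Theorem \ref{th:three}.

\paragraph{Non-local competition.}
Our starting point is the work of Maillard and Penington \cite{MP} on a single species with non-local competition. They do without a comparison principle by distinguishing two situations in a space-time tube. Either competition is weak throughout the tube, and the population grows as a linear model would. Or competition is strong somewhere, which is only possible if the population is already large nearby. They also run a contour argument from a product bound on closed edges, which removes the need for finite-range dependence. We borrow both ideas. The new difficulty with several species is that a rare species may be held down by the others, so its growth depends on the whole spatial dynamics of the subcommunities.

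\paragraph{Persistence theory.}
Weighted sums of invasion rates, as in \eqref{eq:weights}, are due to Hofbauer \cite{Hof}. Their formulation through invariant measures is developed in \cite{Sch,HN,Ben}. Lemma \ref{lem:dich} below is a version of the average Lyapunov function argument of Hofbauer and Hutson \cite{Hut}. Compactness arguments of a related kind were used for predator--prey reaction--diffusion systems in \cite{DGM}. What we add is the averaging over space, the two-site inequality, and the passage to particle systems.

\paragraph{Limitations.}
Our conditions are sufficient and are not claimed to be necessary. They do not cover the cyclic biased voter model, which is the system excluded by condition 2 of Theorem \ref{th:three}. The example in Theorem \ref{th:counter} has non-linear rates and two kernels. We do not know whether a repelling function suffices for all pairwise systems with four or more states.

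\subsection{Proof outline}

\paragraph{The dichotomy.}
We construct a functional $V$ that is large when some state is scarce in a fixed large box. If a profile is close to $\partial X$, we show that $V$ decreases over a fixed time. If it is not close, then enough of the community is present at a bounded distance, and irreducibility brings $V$ below a fixed constant. Hence every profile outside $\partial X$ ends up in one compact set disjoint from $\partial X$. We never need to know what the solution does inside that set.

\paragraph{Decrease near the boundary.}
For Theorem \ref{th:lyap}, $V$ is the average of $\phi$ over the box. The symmetry of the kernels pairs the effect of $y$ on $x$ with the effect of $x$ on $y$, which produces the left side of \eqref{eq:G2}.

For Theorem \ref{th:inv}, we take logarithms of the masses in balls, and average these over many balls. Calmness implies that most balls are near an equilibrium most of the time, and there the linearised equation gives the growth rates. Taking the logarithm before averaging is important. Otherwise the few balls in which a species is concentrated could dominate, and those need not be the typical ones.

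\paragraph{Contour argument.}
A block of the particle system can fail only if one of finitely many local martingales is large. Martingales of distant blocks have no common jumps, so many failures are exponentially unlikely, even for kernels of infinite range.

\subsection{Overview of the article}

Section \ref{sec:limit} collects facts about \eqref{eq:ide}. Section \ref{sec:contour} proves Theorems \ref{th:lyap} and \ref{th:inv} from Proposition \ref{prop:perm}, which is proved in Section \ref{sec:perm}. Section \ref{sec:appl} contains the applications and Section \ref{sec:counter} the counterexample. Two auxiliary lemmas are proved in Section \ref{sec:lemmas}.

\subsection{Notation}

We write $u_S=\sum_{i\in S}u_i$ and $\langle g,u\rangle=\int g(x)\cdot u(x)\,dx$. A point of $\Delta$ is identified with the constant profile. The set of equilibria lying in closed faces is denoted by $\mathcal E$; it is compact. The constant $C_0$ bounds the total jump rate of a site. Other constants $c,C$ may change from line to line and never depend on $R$.

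\section{The limiting equation}\label{sec:limit}

The space $X$ is compact and metrisable. If $u^k\to u$ in $X$, then the functions $K_a*u^k$ are equicontinuous and converge pointwise, hence locally uniformly. Since $F$ is linear in its first argument, the map $u\mapsto F(u,Ku)$ is weak* continuous.

This map is also bounded, and Lipschitz for the supremum norm. So \eqref{eq:ide} has a unique solution, whether it is understood weakly or pointwise. At each $x$ it is the forward equation of a Markov chain with rates $c_{ji}(Ku(t,x))$. In particular the solution stays in $X$, and
\begin{equation}\label{eq:crude}
(\Phi_tu)_i(x)\ge e^{-C_0t}u_i(x).
\end{equation}
A weak* limit of solutions is a solution, so $(t,u)\mapsto\Phi_tu$ is continuous. For each closed face, $X_I$ is compact and is preserved by $\Phi_t$ and $\sigma_y$.

Associate with a configuration $\eta$ the profile $\bar\eta(x)=\delta_{\eta(\lfloor Rx\rfloor)}$. By \eqref{eq:kernel}(iii) and the continuity of translations in $L^1$, the difference between $f(\lfloor Rx\rfloor)$ and $K\bar\eta(x)$ tends to $0$ as $R\to\infty$, uniformly in $x$ and $\eta$. Hence, for $g\in C_c(\R^d;\R^n)$ and $t\le T$,
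\begin{equation}\label{eq:mart}
\langle g,\bar\eta_t-\bar\eta_0\rangle-\int_0^t\langle g,F(\bar\eta_s,K\bar\eta_s)\rangle\,ds=M^g_t+o(1).
\end{equation}
The error is bounded deterministically, uniformly over translates of $g$. The martingale $M^g$ is a compensated sum of jumps of size at most $CR^{-d}$, which occur at total rate at most $CR^d$. It jumps only when a site whose cell meets $\supp g$ changes state.

The next lemma says that finitely many test functions are enough. It is proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:approx}
Let $\mathcal C\subset X$ be compact and $\mathcal U\subset X$ be open, with $\Phi_T(\mathcal C)\subset\mathcal U$. There are a finite set $\mathcal G\subset C_c(\R^d;\R^n)$ and $\ep>0$ such that the following holds. If $(u_t)_{t\le T}$ is a measurable path in $X$ with $u_0\in\mathcal C$ and
\[
\Big|\langle g,u_t-u_0\rangle-\int_0^t\langle g,F(u_s,Ku_s)\rangle\,ds\Big|\le\ep\qquad\text{for all }t\le T,\ g\in\mathcal G,
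\]
then $u_T\in\mathcal U$.
\end{lemma}

\section{Proof of Theorems \ref{th:lyap} and \ref{th:inv} (contour argument)}\label{sec:contour}

Both theorems rest on the following property of the limiting equation.

\begin{prop}\label{prop:perm}
Under the hypotheses of Theorem \ref{th:lyap} or of Theorem \ref{th:inv}, there are $t_0>0$ and a compact set $\mathcal C_0\subset X\setminus\partial X$ such that the following holds. For every compact $\mathcal C\subset X\setminus\partial X$, we have $\Phi_{kt_0}(\mathcal C)\subset\mathcal C_0$ for all sufficiently large integers $k$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{th:lyap} and \ref{th:inv}]
We define a renormalisation grid, bound the probability that many of its edges are closed, and then construct the stationary distribution.

\paragraph{Step 1: the grid.}
Let $\mathcal P$ be the open set of profiles in which every state has positive mass in $[0,1]^d$. It is disjoint from $\partial X$. By irreducibility it contains the compact set $\Phi_{t_0}(\mathcal C_0)$, and it also contains the barycentre of $\Delta$. Choose an open set $\mathcal U$ containing both, with $\overline{\mathcal U}\subset\mathcal P$.

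Let $\mathbf e$ be the first unit vector of $\R^d$, and put $\mathcal C=\sigma_{\mathbf e}\overline{\mathcal U}\cup\sigma_{-\mathbf e}\overline{\mathcal U}$. This set is compact and disjoint from $\partial X$. By Proposition \ref{prop:perm} there is $T$ with $\Phi_T(\mathcal C)\subset\mathcal U$. Take $\mathcal G$ and $\ep$ from Lemma \ref{lem:approx}.

The grid has vertices $(z,k)\in\Z\times\{0,1,\dots\}$ with $z+k$ even, and edges from $(z,k)$ to $(z\pm1,k+1)$. A vertex is \emph{good} if $\sigma_{z\mathbf e}\bar\eta_{kT}\in\mathcal U$. An edge is \emph{closed} if it leads from a good vertex to one that is not good, and \emph{open} otherwise.

\paragraph{Step 2: the product bound.}
We claim that there is $b=b(R)\to0$ such that, for any initial configuration and any $N$ distinct edges,
\begin{equation}\label{eq:product}
\mathbb P(\text{all $N$ edges are closed})\le b^N.
\end{equation}
By conditioning successively on the configurations at times $kT$, we may assume that all the edges start at level $0$.

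Let $R$ be large. If an edge ending at $(z,1)$ is closed, then by Lemma \ref{lem:approx} and \eqref{eq:mart}, one of the $2|\mathcal G|$ martingales $\pm M^{g(\cdot-z\mathbf e)}$, $g\in\mathcal G$, reaches $\ep/2$ by time $T$. Among the $N$ edges we can select $N'\ge cN$ whose test functions involve disjoint sets of sites.

Fix one martingale for each selected edge, stop it when it reaches $\ep/2$, and let $M$ be the sum of the stopped martingales. They have no common jumps. So $M$ has jumps of size at most $CR^{-d}$, at total rate at most $CN'R^d$. It follows that
\[
\exp\big(\lambda M_t-CN'\lambda^2R^{-d}t\big)
\]
is a supermartingale for $0\le\lambda\le R^d$. Taking $\lambda$ to be a small multiple of $R^d$ gives $\mathbb P(M_T\ge N'\ep/2)\le e^{-cN'R^d}$. A union bound over the $(2|\mathcal G|)^{N'}$ choices of martingales proves \eqref{eq:product}.

\paragraph{Step 3: the contour argument.}
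Start from the configuration in which the state of $x$ is its first coordinate modulo $n$. As $R\to\infty$, its profile converges to the barycentre, uniformly over translations. So for large $R$ all vertices at level $0$ are good.

Suppose that $(0,2k)$ is not good. Let $\mathcal A$ be the set of vertices from which an open path leads to $(0,2k)$, including that vertex. Then $\mathcal A$ is finite and contains no vertex of level $0$. Its outer boundary is a dual circuit, of some length $l\ge4$, through a fixed dual edge next to $(0,2k)$. Half of the edges of this circuit cross a grid edge that enters $\mathcal A$ from outside, and those grid edges are closed. There are at most $3^l$ such circuits. By \eqref{eq:product}, for large $R$,
\[
\mathbb P\big((0,2k)\text{ is not good}\big)\le\sum_{l\ge4}3^lb^{l/2}\le\tfrac12\qquad\text{for all }k.
\]

\paragraph{Step 4: the stationary distribution.}
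Let $A$ be the event that all states occur in $[0,R]^d\cap\Z^d$. It has probability at least $\frac12$ at the times $2kT$. Any $n$ given sites keep their states for time $2T$ with probability at least $e^{-2nC_0T}$. Hence $\mathbb P(\eta_t\in A)\ge\frac12e^{-2nC_0T}$ for all $t$.

The same holds for each translate of the initial configuration, and so for the translation invariant mixture of its $n$ translates. Let $\nu$ be a limit point of the time averages of the law of $\eta_t$ started from this mixture. Then $\nu$ is stationary \cite[Proposition I.1.8]{Lig} and translation invariant, and $\nu(A)>0$.

By the ergodic theorem, the event $A'$ that all states have positive density has positive $\nu$-probability. Since the rates are bounded, a process started in $A'$ is almost surely in $A'$ at any later time. By stationarity $A'$ is an invariant event, so $\nu(\cdot\mid A')$ is the required distribution.
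\end{proof}

\section{Proof of Proposition \ref{prop:perm}}\label{sec:perm}

We first state the dichotomy in the form in which we use it.

\begin{lemma}\label{lem:dich}
Let $V:X\to(-\infty,\infty]$ and $t_0>0$. Suppose that
\begin{enumerate}
\item[(a)] for every $M$, the closure of $\{V\le M\}$ is disjoint from $\partial X$;
\item[(b)] $V\circ\Phi_{t_0}$ is bounded above on every compact subset of $X\setminus\partial X$;
\item[(c)] $V(\Phi_{t_0}u)\le V(u)-1$ for all $u$ in an open set $\mathcal W\supset\partial X$.
\end{enumerate}
Then the conclusion of Proposition \ref{prop:perm} holds.
\end{lemma}

\begin{proof}
By (b), $V\circ\Phi_{t_0}$ is bounded by some $M$ on the compact set $X\setminus\mathcal W$. Together with (c), this gives
\[
V(\Phi_{t_0}u)\le\max(V(u)-1,M)\qquad\text{for every }u\in X.
\]
If $\mathcal C\subset X\setminus\partial X$ is compact, then $V$ is bounded above on $\Phi_{t_0}(\mathcal C)$ by (b). So $V\le M$ on $\Phi_{kt_0}(\mathcal C)$ for all large $k$. By (a) we can take $\mathcal C_0$ to be the closure of $\{V\le M\}$.
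\end{proof}

\subsection{The Lyapunov criterion}

Assume the hypotheses of Theorem \ref{th:lyap}. Set $\phi=\infty$ on $\partial\Delta$. For a large cube $\Lambda$, chosen below, define
\[
V(u)=\frac1{|\Lambda|}\int_\Lambda\phi(u(x))\,dx.
\]

\paragraph{Condition (a).}
If $V(u)\le M$, then $\phi(u(x))\le2M$ on at least half of $\Lambda$. So every state has mass at least some $c(M)>0$ in $\Lambda$. This is a closed condition, and it excludes $\partial X$.

\paragraph{Condition (b).}
Let $\mathcal C\subset X\setminus\partial X$ be compact, and let $t_0>0$. By irreducibility and continuity, $K\Phi_tu(x)$ lies in a compact subset of $(\Delta^\circ)^m$ for $u\in\mathcal C$, $t\in[t_0/2,t_0]$ and $x\in\overline\Lambda$.

On that subset the chains with rates $c_{ji}(f)$ are irreducible. By continuity, each stays irreducible through a fixed set of transitions while $f$ varies slightly. Moreover $K\Phi_tu(x)$ is Lipschitz in $t$. So during a short interval before $t_0$, the chain at $x$ moves from any state to any other with probability bounded below. Thus all components of $\Phi_{t_0}u$ are bounded below on $\Lambda$, uniformly in $u\in\mathcal C$.

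\paragraph{Condition (c).}
Fix a closed face $I$, with its $c$, $\chi$ and $G_a$. We may assume that $V(u)<\infty$. Write $u_t=\Phi_tu$. By \eqref{eq:crude}, $u_t(x)\in\Delta^\circ$ for almost all $x\in\Lambda$. By \eqref{eq:G1} and Jensen's inequality,
\begin{equation}\label{eq:jensen}
\partial_t(\phi+\chi)(u_t(x))\le\sum_a\int K_a(x-y)\,G_a(u_t(x),u_t(y))\,dy.
\end{equation}
Call a pair $(x,y)$ \emph{regular} at time $t$ if $x,y\in\Lambda$ and the $I^c$-components of $u_t(x)$ and of $u_t(y)$ each sum to at most $c/2$. The set of regular pairs is symmetric, and so is $K_a$. Hence, when we integrate \eqref{eq:jensen} over $\Lambda$, we may replace $G_a$ on regular pairs by its symmetrisation, which is at most $-c/2$ by \eqref{eq:G2}. On all other pairs $G_a\le C$.

Suppose that $|\Lambda|^{-1}\int_\Lambda(u_t)_{I^c}<\delta$. Under the probability measure $|\Lambda|^{-1}K_a(x-y)\,dx\,dy$ on $\Lambda\times\R^d$, the irregular pairs then have mass at most
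\[
\frac{4\delta}c+\frac1{|\Lambda|}\int_\Lambda\int_{\Lambda^c}K_a(x-y)\,dy\,dx.
\]
Choose $\delta$ small and $\Lambda$ large. Then the average of the right side of \eqref{eq:jensen} over $\Lambda$ is at most $-c/4$.

Let $\mathcal W_I$ be the set of $u$ for which the bound by $\delta$ holds at all $t\in[0,t_0]$. It is open and contains $X_I$. For $u\in\mathcal W_I$,
\[
V(\Phi_{t_0}u)\le V(u)+2\sup|\chi|-ct_0/4.
\]
There are finitely many faces. So one choice of $\Lambda$ and of a large $t_0$ gives (c), with $\mathcal W=\bigcup_I\mathcal W_I$. \qed

\subsection{The invasion criterion}

Assume the hypotheses of Theorem \ref{th:inv}. We need a test function that lets a population grow inside a ball with almost no loss at the boundary. The following lemma is proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:psi}
For every $\ep\in(0,1)$ there are a closed ball $Q$ and a bounded function $\psi$, zero outside $Q$ and bounded away from zero on $Q$, such that $K_a*\psi\ge(1-\ep)\psi$ on $Q$ for every $a$.
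\end{lemma}

Given a ball $Q$, define
\[
m_S(u)=\int_Qu_S(x)\,dx,\qquad h(u)=-\sum_{S:\rho_S>0}\rho_S\log m_S(u).
\]
The function $h:X\to(-\infty,\infty]$ is continuous. It is infinite on $\partial X$, because singletons have positive weight. By \eqref{eq:crude},
\begin{equation}\label{eq:hcrude}
h(\Phi_Tu)\le h(u)+C_1T\quad\text{for all }u\in X,\qquad C_1=C_0\sum_S\rho_S.
\end{equation}

\begin{lemma}\label{lem:local}
There are a ball $Q$, constants $T,c_1>0$ and an open set $\mathcal O\subset X$ containing $\mathcal E$, such that $h(\Phi_Tu)\le h(u)-c_1T$ for all $u\in\mathcal O$.
\end{lemma}

\begin{proof}
We first obtain a linear differential inequality near one equilibrium, and then make the choices uniform.

\paragraph{Step 1: linearisation.}
Fix $e\in\mathcal E$, and write $\hat e=(e,\dots,e)\in\Delta^m$. Call $S$ \emph{absent} if it is disjoint from $\supp e$. By \eqref{eq:weights} we can choose, for each absent $S$, a number $r'_S$ and a positive vector $\ell=\ell^S$ such that
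\[
\ell J_S(e)\ge r'_S\ell,\qquad 2c_e:=\sum_{S\text{ absent}}\rho_Sr'_S>0.
\]

Fix an absent $S$. For $j\in\supp e$ and $i\in S$ we have $c_{ji}(\hat e)=0$, since $e$ is an equilibrium with $e_i=0$. For $l\in S$, let $\beta_{ji}^{a,l}\ge0$ be the derivative of $c_{ji}$ at $\hat e$ when $f^a$ moves in the direction $\delta_l-e$. Then $J_S(e)=A+B$, where
\[
A_{il}=c_{li}(\hat e)\ \ (l\ne i),\qquad A_{ii}=-\sum_{j\neq i}c_{ij}(\hat e),\qquad B_{il}=\sum_{j\in\supp e}\sum_ae_j\beta_{ji}^{a,l}.
\]
Given $\ep>0$, for all $f$ near $\hat e$ we have
\begin{equation}\label{eq:linrate}
c_{ji}(f)\ge(1-\ep)\sum_{a}\sum_{l\in S}\beta_{ji}^{a,l}f^a_l.
\end{equation}
To see this, obtain $\tilde f\in\Delta^m$ from $f$ by subtracting $f^a_l(\delta_l-e)$ from $f^a$ for every pair $(a,l)$ with $\beta_{ji}^{a,l}>0$. By the mean value theorem and the continuity of $\nabla c_{ji}$, the difference $c_{ji}(f)-c_{ji}(\tilde f)$ is at least the right side of \eqref{eq:linrate}. Also $c_{ji}(\tilde f)\ge0$.

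Discard the inflow into $S$ from states outside $S\cup\supp e$. We find an open neighbourhood $O_e$ of $\hat e$ such that, whenever $Ku(x)\in O_e$, for every absent $S$ and $i\in S$,
\begin{equation}\label{eq:lin}
\partial_tu_i(x)\ge\sum_{l\in S}(A_{il}-\ep)u_l(x)+(1-\ep)\sum_{j\in\supp e}\sum_a\sum_{l\in S}\beta_{ji}^{a,l}\,u_j(x)\,K_a*u_l(x).
\end{equation}

\paragraph{Step 2: growth in a ball.}
Let $\psi\ge0$ be bounded and vanish outside a ball $Q$. Suppose that a solution satisfies, at some time,
\begin{equation}\label{eq:near}
Ku\in O_e\quad\text{and}\quad K_a*(\psi u_j)\ge(1-\ep)e_j\psi\qquad\text{on $Q$, for all $a$ and }j\in\supp e.
\end{equation}
By the symmetry of $K_a$,
\[
\int\psi\,u_j\,(K_a*u_l)=\int u_l\,K_a*(\psi u_j)\ge(1-\ep)e_j\int\psi u_l.
\]
Multiply \eqref{eq:lin} by $\ell_i\psi$, sum over $i\in S$ and integrate. For $Y_S=\int\psi\sum_{i\in S}\ell_iu_i$ this gives
\begin{equation}\label{eq:growth}
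Y_S'\ge(r_S'-C_e\ep)Y_S,
\end{equation}
where $C_e$ does not depend on $\ep$, $\psi$ or $Q$. Now fix $\ep=\ep_e\in(0,1)$ so that $C_e\ep_e\sum_S\rho_S\le c_e$. This also fixes $O_e$.

\paragraph{Step 3: uniform choices.}
Let $N_e$ be the set of $e'\in\Delta$ with $(e',\dots,e')\in O_e$ and $e'_j>(1-\ep_e/2)e_j$ for all $j\in\supp e$. Cover $\mathcal E$ by finitely many of these open sets. Take $Q$ and $\psi$ from Lemma \ref{lem:psi}, applied with half the smallest $\ep_e$ in this cover.

Let $e'\in\mathcal E\cap N_e$, with $N_e$ in the cover. The constant profile $e'$ satisfies \eqref{eq:near} with a uniform margin, since $\psi$ is bounded below on $Q$. Both functions in \eqref{eq:near} depend continuously on $u\in X$, uniformly on $Q$. Also $e'$ is fixed by the semiflow.

Hence, for any $T$, there is a neighbourhood of $e'$ in $X$ whose elements have two properties. They satisfy \eqref{eq:near} at all times in $[0,T]$, and they satisfy $m_S(\Phi_Tu)\ge\frac12m_S(u)$ for every $S$ that meets $\supp e$.

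For absent $S$, the ratio $Y_S/m_S$ lies between two positive constants. So \eqref{eq:growth} shows that on this neighbourhood
\[
h(\Phi_Tu)\le h(u)-c_eT+C,
\]
with $C$ independent of $T$ and $e'$. Take $T$ large, and let $\mathcal O$ be the union of the interiors of these neighbourhoods.
\end{proof}

We now average over space and time. Choose $\theta>0$ so that $(1-\theta)c_1-\theta C_1\ge c_1/2$. For an integer $L$, let $\Lambda_L=\{0,\dots,L-1\}^d$, and define the empirical measure
\[
\mu_{u,L}=\frac1{L^{d+1}}\sum_{k=0}^{L-1}\sum_{y\in\Lambda_L}\delta_{\sigma_y\Phi_{kT}u}.
\]
We claim that for all large $L$,
\begin{equation}\label{eq:mostly}
\mu_{u,L}(\mathcal O)>1-\theta\qquad\text{for every }u\in\partial X.
\end{equation}
If not, a sequence of violating measures with $L\to\infty$ has a weak limit $\mu$ on some $X_I$. This limit is invariant under $\Phi_T$ and under integer translations. It satisfies $\mu(\mathcal O)\le1-\theta$, because $\mathcal O$ is open.

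Average the images of $\mu$ under $\sigma_y\Phi_s$ over $s\in[0,T]$ and $y\in[0,1]^d$. The result is invariant under all $\Phi_t$ and $\sigma_y$, so by calmness it is concentrated on $\mathcal E$. Hence $\Phi_Tu\in\mathcal E$ for $\mu$-almost every $u$. By invariance $\mu(\mathcal E)=1$, which is a contradiction. This proves \eqref{eq:mostly}.

Fix $L\ge2/(c_1T)$ for which \eqref{eq:mostly} holds, and put
\[
t_0=LT,\qquad V(u)=L^{-d}\sum_{y\in\Lambda_L}h(\sigma_yu),\qquad\mathcal W=\{u:\mu_{u,L}(\mathcal O)>1-\theta\}.
\]
The set $\mathcal W$ is open and contains $\partial X$. For $u\in\mathcal W$, apply Lemma \ref{lem:local} to the pairs $(k,y)$ with $\sigma_y\Phi_{kT}u\in\mathcal O$, and \eqref{eq:hcrude} to the others. Summing gives
\[
V(\Phi_{t_0}u)\le V(u)-c_1t_0/2\le V(u)-1,
\]
which is condition (c) of Lemma \ref{lem:dich}.

Condition (a) holds because $V$ is continuous and infinite on $\partial X$. Condition (b) holds because $V\circ\Phi_{t_0}$ is continuous, and finite outside $\partial X$ by irreducibility. This completes the proof of Proposition \ref{prop:perm}. \qed

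\section{Calm faces and applications}\label{sec:appl}

\begin{proof}[Proof of Proposition \ref{prop:calm}]
\textbf{Part 1.} Let $\mu$ be an invariant measure on $X_I$, and let $K$ be the kernel used on $I$. The functional $\int_{[0,1]^d}\chi(u(x))\,dx$ is bounded, and is Borel on $X$ by mollification. Its mean under $\mu$ does not change in time. Since $F$ is affine in its second argument, this gives
\[
\mathbb E_\mu\int_{[0,1]^d}\int K(x-y)\,\nabla\chi(u(x))\cdot F(u(x),u(y))\,dy\,dx=0.
\]
By translation invariance and the symmetry of $K$, the same holds with $u(x)$ and $u(y)$ exchanged. Adding the two identities and using $D\chi\le0$, we find that almost surely
\[
D\chi(u(x),u(y))=0\qquad\text{for almost all }(x,y)\text{ with }|x-y|<r_0.
\]
Letting $y\to x$ at points of approximate continuity of $u$ gives $D\chi(u(x),u(x))=0$ almost everywhere. So $u(x)$ is an equilibrium and equals $u(y)$, for almost all such pairs. Therefore $u$ is a constant equilibrium.

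\textbf{Part 2.} A single state is trivial. For two states, identify $\Delta_I$ with $[0,1]$, so that
\[
F(u,v)=a_0(1-u)(1-v)+a_1(1-u)v-b_0u(1-v)-b_1uv.
\]
The four coefficients are non-negative and not all zero. We construct $\chi$ as in part 1. Note that a function that is affine in each variable, and vanishes on $\{u,v\}^2$ for some $u\neq v$, is identically zero.

Suppose first that there is no equilibrium in $(0,1)$. By symmetry we may assume that $F(u,u)<0$ there. Then $a_0=0$ and $a_1\le b_0$. For $\chi(u)=u$,
\[
D\chi(u,v)=(a_1-b_0)\big((1-u)v+u(1-v)\big)-2b_1uv\le0.
\]
This function is affine in each variable and is not identically zero. Also $D\chi(u,u)=2F(u,u)$. So part 1 applies.

Suppose instead that $e\in(0,1)$ is an equilibrium. Put $U_1=u/e$ and $U_0=(1-u)/(1-e)$, and define $V_0,V_1$ from $v$ in the same way. Then
\[
F=U_0(A_0V_0+A_1V_1)-U_1(B_0V_0+B_1V_1),
\]
with non-negative coefficients and $A_0+A_1=B_0+B_1>0$. Therefore
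\[
F(u,v)=\sum_{l,l'\in\{0,1\}}\pi_{ll'}\,(U_0V_l-U_1V_{l'}),\qquad\pi_{ll'}=\frac{A_lB_{l'}}{A_0+A_1}\ge0.
\]
Take $\chi'(u)=(U_1-U_0)/(U_1+U_0)$, and let $W=(U_0+U_1)(V_0+V_1)$. The term $(l,l')$ contributes to $D\chi$ the following quantity, multiplied by $\pi_{ll'}$:
\begin{align*}
l=l':&\qquad-V_l\frac{(U_1-U_0)^2}{U_0+U_1}-U_l\frac{(V_1-V_0)^2}{V_0+V_1},\\
(l,l')=(1,0):&\qquad-2(U_0V_1-U_1V_0)^2/W,\\
(l,l')=(0,1):&\qquad-2(U_0V_0-U_1V_1)^2/W.
\end{align*}
So $D\chi\le0$, and $D\chi(u,v)=0$ forces $F(u,v)=F(v,u)=0$. Since $F$ is not identically zero, part 1 applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three}]
All closed faces are calm by Proposition \ref{prop:calm}. We check the other hypotheses of Theorem \ref{th:inv}, and then treat repelling functions. Throughout, $\{i,j,k\}$ is the set of states. At an equilibrium $\delta_k$, the matrix $J=J_{\{i,j\}}(\delta_k)$ has entries
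\begin{equation}\label{eq:Jvertex}
J_{ij}=\lambda_{ji}^k+\lambda_{ki}^j,\qquad J_{ii}=\lambda_{ki}^i-\lambda_{ij}^k-\lambda_{ik}^k,
\end{equation}
and similarly with $i$ and $j$ exchanged.

\paragraph{Step 1: irreducibility.}
We begin with two consequences of condition 1.

First, if the edge $\{j,k\}$ is closed, then $\lambda_{ji}^i+\lambda_{ki}^i>0$. If the edge contains an equilibrium in its interior, this holds because $i$ has a positive growth rate there. Otherwise the flow along the edge tends to a vertex, say $\delta_k$, where $J_{jj}\le0$ and $J_{ij}=0$. Condition 1 then gives $J_{ii}>0$, so $\lambda_{ki}^i>0$.

Second, if $\{k\}$ is closed, then some state $l\ne k$ satisfies $\lambda_{ki}^l+\lambda_{kj}^l>0$. Otherwise the column sums of $J$ are non-positive, and $J$ has no positive eigenvalue.

Now take a solution of \eqref{eq:ide}. Let $I(x)$ be the set of states whose density at $x$ is positive for all $t>0$. By \eqref{eq:crude}, it contains the support of the initial value at $x$. Consider the values that $I(x)$ takes on sets of positive measure. Call two values $I,I'$ \emph{adjacent} if $I(x)=I$ and $I(y)=I'$ for a set of pairs with $|x-y|<r_0$ of positive measure. Each value is adjacent to itself, and the adjacency graph is connected.

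If $I$ and $I'$ are adjacent, then no state of $I'$ can trigger a transition out of $I$. In particular, every value other than the full set is a closed face. By the first consequence, an edge is adjacent only to its own subsets. By the second, the values adjacent to $\{k\}$ contain, all together, at most one state other than $k$.

So the full set is adjacent only to itself. If it occurs, then all components are positive almost everywhere. If an edge occurs, then by connectedness all values are subsets of that edge. If only singletons occur, there is just one, since two adjacent singletons would form an inert closed edge. In the last two cases the initial profile lies in $\partial X$. This proves irreducibility.

\paragraph{Step 2: the weights.}
At an equilibrium in the interior of the edge $\{j,k\}$, the sum in \eqref{eq:weights} equals $\rho_{\{i\}}r_{\{i\}}$, which is positive. It remains to treat the equilibria $\delta_k$. Call $\delta_k$ \emph{strong} if $r_{\{i,j\}}(\delta_k)>0$, and \emph{weak} otherwise.

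If $J$ is irreducible, then $\delta_k$ is strong by condition 1. Otherwise $J$ is triangular, and we can label the states so that $J_{ii}>0$. If in addition $J_{ij}>0$, then the vector with $\ell_i=1$ and $\ell_j$ small shows that $\delta_k$ is strong. So at a weak vertex we have $J_{ii}>0$ and $J_{ij}=0$. We record this as $i\succ j$.

Suppose that these relations form a cycle. Then all three vertices are equilibria, and each state plays the role of $i$ once. By \eqref{eq:Jvertex}, $J_{ij}=0$ means $\lambda_{ji}^k=\lambda_{ki}^j=0$. Since $\delta_j$ and $\delta_k$ are equilibria, also $\lambda_{ji}^j=\lambda_{ki}^k=0$. So the edge $\{j,k\}$ is closed. This holds for all three edges, contrary to condition 2.

Thus there is no cycle. Choose positive singleton weights with $\rho_{\{i\}}/\rho_{\{j\}}$ large whenever $i\succ j$. The weight $\rho_{\{i,j\}}$ affects \eqref{eq:weights} only at $\delta_k$. Take it large if $\delta_k$ is a strong equilibrium, and zero otherwise. Then \eqref{eq:weights} holds everywhere.

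\paragraph{Step 3: repelling functions.}
Let $\phi$ be a repelling function, and suppose that condition 1 fails at $e$. If $e$ is interior to an edge, then that edge is closed. The vector field along it is a polynomial of degree at most two that does not point outwards at either end. So its derivative at $e$ is non-positive. Hence, whether $e$ is a vertex or not, the Jacobian of $\bar F$ at $e$ has no eigenvalue with positive real part.

For any $\ep>0$, solutions therefore move away from $e$ at most like $Ce^{\ep t}$ while they are close to $e$. Start at the point obtained by mixing $e$ with a fraction $\delta$ of the barycentre. There $\phi\le C'\log(1/\delta)$, with $C'$ independent of $\ep$. For small $\delta$ the solution stays near $e$ for time $(2\ep)^{-1}\log(1/\delta)$, during which $\phi$ decreases at rate at least $c$. For small $\ep$ this contradicts $\phi\ge0$. So condition 1 holds.

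If all three edges are closed, then $\bar F_i(u)=u_i\sum_ja_{ij}u_j$ with an antisymmetric matrix $a$. By condition 1 every state is beaten by another, so after relabelling $a_{12},a_{23},a_{31}>0$. The function $u_1^{a_{23}}u_2^{a_{31}}u_3^{a_{12}}$ is then conserved. Its low level sets are compact invariant subsets of $\Delta^\circ$ close to $\partial\Delta$. On them $\phi$ is bounded and cannot decrease at rate $c$ forever. So condition 2 holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hier}]
The closed faces are the proper subsets that contain $0$. Every solution has a positive density of vacant sites everywhere for $t>0$. By \eqref{eq:kernel}(ii), each species that is present somewhere spreads through these sites. So the system is irreducible.

For calmness, take an invariant measure and argue by downward induction on $i$. Suppose that the densities $u_l$, $l>i$, are almost surely constants, forming one of the finitely many equilibria of the upper levels. Condition on these constants, and put $s=1-\sum_{l>i}u_l>0$. Then $w=u_i/s$ solves
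\[
\partial_tw=\beta_is\,(1-w)\,K_i*w-\Big(d_i+\sum_{l>i}\beta_lu_l\Big)w.
\]
This is a two-state pairwise equation. By the proof of Proposition \ref{prop:calm}, $w$ is almost surely a constant equilibrium.

Finally, let $e'$ be one of the finitely many equilibria in a closed face, and let $i$ be the highest species missing from it. Then $e'_l=e_l$ for $l>i$, so $r_{\{i\}}(e')=\beta_ie_i>0$. The higher species and the vacant state contribute zero. Hence \eqref{eq:weights} holds with singleton weights that increase quickly enough in $i$.
\end{proof}

\section{Proof of Theorem \ref{th:counter}}\label{sec:counter}

The example has a vacant state $0$, a species $1$, and an inhibitor $2$. The inhibitor stays rare when it is well mixed, but it can form permanent clumps.

\paragraph{The model.}
Set
\[
k=d\,4^{d+2},\qquad\theta=2^{-d},\qquad\gamma=(2k)^{-d},\qquad\kappa=2d/k,\qquad\alpha=\gamma/4.
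\]
Let $f_1(x)$ and $f_2(x)$ be the fractions of states $1$ and $2$ in the box $x+[-R,R]^d$. Let $g(x)$ be the fraction of state $2$ in $x+[-kR,kR]^d$. Choose smooth non-increasing functions $a$, $\beta$ and $r$ with
\begin{align*}
a&=\alpha\text{ on }[0,\kappa],&a&=0\text{ on }[2\kappa,1],\\
\beta&=3\text{ on }[0,\gamma/2],&\beta&=0\text{ on }[\gamma,1],\\
r&=1\text{ on }[-1,0],&r&=0\text{ on }[\theta/2,1].
\end{align*}
The non-zero rates are
\[
0\to2,\ 1\to2:\ a(g),\qquad2\to0:\ r(f_2-g),\qquad0\to1:\ \beta(g)f_1,\qquad1\to0:\ 1.
\]

\paragraph{Step 1: the mean-field equation.}
It reads
\[
u_2'=a(u_2)(1-u_2)-u_2,\qquad u_1'=u_1\big(\beta(u_2)(1-u_1-u_2)-1-a(u_2)\big).
\]
There is an interior equilibrium, with $e_2=\alpha/(1+\alpha)<\gamma/2$ and $e_1=1-e_2-(1+\alpha)/3$. Define
\[
\phi(u)=(u_1-e_1\log u_1)+M(u_2-e_2\log u_2)+\zeta(u_0),
\]
where $\zeta(s)=10s-1-\log(10s)$ for $s\le1/10$, and $\zeta(s)=0$ otherwise. This function is non-negative, $C^1$ and convex, and it diverges logarithmically at $\partial\Delta$.

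We bound the derivatives of the three terms along solutions. Since $u_0'\ge1-5u_0$, the last term is non-increasing. The right side of the equation for $u_2$ has slope at most $-1$, so the second term has derivative at most $-M(u_2-e_2)^2$. The first term has derivative
\[
-\beta(u_2)(u_1-e_1)^2+(u_1-e_1)\,O(|u_2-e_2|)\le-2(u_1-e_1)^2+C(u_2-e_2)^2,
\]
where we used that $\beta=3$ near $e_2$. For large $M$ it follows that
\[
\nabla\phi\cdot\bar F\le-(u_1-e_1)^2-(u_2-e_2)^2.
\]
So $\phi$ is a repelling function, and $e$ attracts all of $\Delta^\circ$.

\paragraph{Step 2: permanent clumps.}
Fix a site $x$, and let $A=x+[0,R]^d$. For $y\in A$ we always have $|g(y)-g(x)|\le d/(2k)$. If all of $A$ is in state $2$, then
\begin{equation}\label{eq:clump}
g(x)\ge\gamma,\qquad f_2(y)\ge\theta\quad\text{for all }y\in A.
\end{equation}
Cover $x+[-kR,kR]^d$ by the $2^d$ boxes $O$ of side $kR$ that have a corner at $x$. Let $n_O$ be the number of sites of $O$ in state $2$, divided by $(2kR+1)^d$. Define the event
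\[
E=\{\text{all of $A$ is in state $2$, and $n_O\le3\kappa$ for every $O$}\}.
\]
The process cannot leave $E$, for two reasons.
\begin{itemize}
\item For $y\in O$ we have $g(y)\ge n_O$. So a site of $O$ can enter state $2$ only while $n_O<2\kappa$, and this raises $n_O$ by less than $\kappa$.
\item On $E$, every $y\in A$ has $g(y)\le(3\cdot2^d+1)\kappa\le\theta/2$. By \eqref{eq:clump}, $f_2(y)-g(y)\ge\theta/2$, so $y$ cannot leave state $2$.
\end{itemize}

\paragraph{Step 3: extinction.}
Suppose that $g(x)<\gamma$. Turn the sites of $A$ into state $2$ one by one, with no other jumps in $x+[-(k+1)R,(k+1)R]^d$. Throughout this procedure, for $y\in A$,
\[
g(y)\le\gamma+k^{-d}+d/(2k)\le\kappa.
\]
So each step has rate $\alpha$, and the final configuration lies in $E$. Thus there is $q>0$, depending on $R$, such that from any configuration with $g(x)<\gamma$ the process is in $E$ at time $1$ with probability at least $q$.

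By \eqref{eq:clump}, $E$ is disjoint from $\{g(x)<\gamma\}$. So any stationary distribution $\nu$ satisfies
\[
\nu(E)\ge\nu(E)+q\,\nu(g(x)<\gamma).
\]
Hence $g(x)\ge\gamma$ almost surely, and the rate at which $x$ enters state $1$ is zero. The site leaves state $1$ at rate at least $1$, so stationarity forces $\nu(\eta(x)=1)=0$. As $x$ was arbitrary, the theorem follows. \qed

\section{Proofs of the auxiliary lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
Let $g_1,g_2,\ldots\in C_c(\R^d;\R^n)$ be dense in $L^1$. If the lemma fails, then for each $N$ there is a path $u^N$ with $u^N_0\in\mathcal C$ and $u_T^N\notin\mathcal U$, whose error is at most $1/N$ for $g_1,\dots,g_N$.

Since $F$ is bounded, for $N\ge j$ the function $t\mapsto\langle g_j,u^N_t\rangle$ is within $1/N$ of a Lipschitz function whose constant depends only on $j$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of $(u^N)$ converges in $X$, uniformly in $t$, to a continuous path $u$.

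The map $u\mapsto F(u,Ku)$ is weak* continuous, so this path solves \eqref{eq:ide}. Since $u_0\in\mathcal C$, we get $u_T=\Phi_Tu_0\in\mathcal U$. But the complement of $\mathcal U$ is closed, so $u_T\notin\mathcal U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:psi}]
Let $Q$ be the closed ball of large radius $L$ around $0$, and let $\psi_0(x)=(1-|x|^2/L^2)_+$. Choose $D$ so that each $K_a$ has mass at least $1-\ep/2$ in $B(0,D)$. For $x\in Q$ we have
\[
\psi_0(x+y)+\psi_0(x-y)\ge2\psi_0(x)-2|y|^2/L^2.
\]
By the symmetry of $K_a$, it follows that $K_a*\psi_0\ge(1-\ep/2)\psi_0-D^2/L^2$ on $Q$.

Also, for $x\in Q$, a fixed positive fraction of $B(x,r_0)$ lies in $Q$ at distance at least $r_0/4$ from its boundary. There $\psi_0\ge r_0/(4L)$. By \eqref{eq:kernel}(ii), $K_a*\psi_0\ge c/L$ on $Q$.

Combine these two bounds with weights $1-\ep/2$ and $\ep/2$. For large $L$ we obtain
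\[
K_a*\psi_0\ge(1-\ep)\psi_0+\frac{c\ep}{4L}\qquad\text{on }Q.
\]
The function $\psi=\psi_0+\frac{c\ep}{4L}\mathbf 1_Q$ has the required properties.
\end{proof}

\end{document}
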